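\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Acyclic Hypergraph Covers of Polynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'ar\'any, Gottlob and Otto derived the finite controllability of the guarded
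fragment from hypergraph covers of polynomial size that are \emph{weakly}
$N$-acyclic: short cycles may occur in the cover, but they unfold under the
projection to the base. Otto's $N$-acyclic covers have no short chordless cycles
at all, but come with no elementary size bound. We show that $N$-acyclicity and
polynomial size can be had together. For fixed width $w$, we prove that
(i) every hypergraph on $n$ elements has a conformal $N$-acyclic cover with
$n^{2^{O(N^{w-1})}}$ elements, computable in polynomial time for fixed $N$;
(ii) for weakly $N$-acyclic covers the optimal exponent of $n$ is
$\Theta(N^{w-1})$, where the previous upper bound was $2^{O(N^2)}$; and
(iii) the known bound on finite countermodels for conjunctive queries over guarded
sentences can be lowered, and the countermodels can be made $N$-acyclic at
polynomial cost. The main tool is a construction of small coset acyclic
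$p$-groups from families of linear representations.
\end{abstract}

\section{Introduction}

The \emph{guarded fragment} $\GF$ of first-order logic \cite{ABN} is invariant under
guarded bisimulation. Every satisfiable guarded sentence therefore has an acyclic,
tree-like model, obtained by unravelling. It also has a finite model \cite{Gr}, but
in general no model is both finite and acyclic. Much of the finite model theory of
$\GF$ depends on how well a finite structure can imitate its unravelling. The
imitations are finite \emph{covers}: bisimilar companions that project onto the given
structure and avoid small cyclic configurations. The question is a combinatorial one
about the hypergraph of guarded sets.

\subsection{Main problems studied}

Let $\fA$ be a hypergraph with $n$ elements and hyperedges of size at most $w$.
Section~\ref{sec:prelim} defines the terms used below.

\paragraph{\emph{Acyclic covers.}}
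Otto \cite{Otto12} proved that $\fA$ has a finite \emph{$N$-acyclic} cover for every
$N$, that is, one in which any $N$ elements induce an acyclic hypergraph. His
construction and its successors \cite{Otto18,ABO2} repeatedly pass to a permutation
group acting on the previous stage, and we know of no elementary bound for them.
The main technical result of B\'ar\'any, Gottlob and Otto \cite[Theorem~1.4]{BGO}
gives up part of the acyclicity in exchange for size. Their \emph{Rosati covers} have
size $|\fA|^{w^{O(N^2)}}$ and are $N$-conformal, but only \emph{weakly} $N$-acyclic.
Is this loss necessary, or are there $N$-acyclic covers of polynomial size?

\paragraph{\emph{The size of weakly acyclic covers.}}
For graphs, the usual bounds on large girth suggest an exponent linear in $N$.
The exponent of the Rosati cover is exponential in $N^2$. What is the right order of
growth for a given width?

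\paragraph{\emph{The size of finite models.}}
Let $\varphi$ be a guarded sentence over a fixed signature, and let $q$ be a union of
Boolean conjunctive queries whose disjuncts have size at most $h$ (its
\emph{height}). By \cite[Theorem~1.2]{BGO}, if $\varphi\wedge\neg q$ is satisfiable,
then it has a model of size $2^{|\varphi|h^{O(h^2)}}$. Without the query, sharp bounds
were recently obtained by Fiuk \cite{Fiuk}. Can the dependence on $q$ be reduced, and
how large must a model be if it is also to be $N$-acyclic?

\subsection{Connections to group theory and geometry}

A conformal $N$-acyclic hypergraph is a flag simplicial complex without induced cycles
of lengths $4,\dots,N$. Geometers call such a complex $(N+1)$-large.
Januszkiewicz and \'Swi\k{a}tkowski \cite{JS03,JS06} constructed finite pseudomanifolds
of this kind in all dimensions, as coset complexes of finite groups. Constantinescu,
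Kahle and Varbaro \cite{CKV1,CKV2} showed that these must be at least doubly
exponential in the dimension.

Our construction also uses a coset complex, and it borrows two ideas. One is that the
group should retract onto its distinguished subgroups, as in the retra-products of
\cite{ABJ} and the retractable groups of \cite{ABO1}. The other is Otto's
\cite{Otto12}: a short cycle of cosets is broken by letting the group act on a chain
of corresponding pieces. What is new is the way in which the size is controlled. We
work with linear representations over $\FF_p$, and we bound the degree, in the sense
of Magnus, of the \emph{ratio} of two representations that differ in one generator.
This quantity is unaffected by tensoring with a third representation, however large.
The resulting groups have order $p^{O(1)}$, with a constant independent of $p$, and
a prime $p=O(n)$ suffices to encode $\fA$.

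\subsection{Summary of results}

\paragraph{\emph{Acyclic covers.}}
Our main result removes the word ``weakly'' from the theorem of \cite{BGO}.

\begin{thm}[Main Theorem]\label{thm:main}
Let $w\ge2$ and $N\ge4$. Every hypergraph with $n\ge2$ elements and width at most $w$
has a conformal $N$-acyclic cover with at most $n^{\kappa}$ elements, where
\[
  \kappa=w^{O(w\,(6N)^{w-1})}.
\]
For fixed $w$ and $N$ the cover can be computed in polynomial time. The same holds for
guarded bisimilar covers of relational structures.
\end{thm}

\paragraph{\emph{Weakly acyclic covers.}}
When weak acyclicity suffices, a much smaller exponent does, and for each fixed width
we determine it up to a constant factor.

\begin{thm}\label{thm:weak}
Let $w\ge2$, $N\ge1$ and $M=\binom{N+w}{w-1}$. Every hypergraph or relational
structure with $n$ elements and width at most $w$ has a conformal weakly $N$-acyclic
cover with at most $w^{O(w^2)}(nM^w)^M$ elements. For fixed $w$ and $N$ it can be
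computed in polynomial time.
\end{thm}

\begin{thm}\label{thm:lower}
Let $m,N>w\ge2$ and $t=\lfloor (N-w-1)/2\rfloor$. Every weakly $N$-acyclic cover of the
complete $w$-partite hypergraph with parts of size $m$ has at least
$(m-w)^{\binom{t+w-1}{w-1}}$ elements.
\end{thm}

Since $M\le\min\{w^{N+1},(N+2)^{w-1}\}$, Theorem~\ref{thm:weak} improves the exponent
$w^{O(N^2)}$ in both parameters. For fixed $w$, the two theorems show that the optimal
exponent for weak covers is $\Theta(N^{w-1})$.

We do not determine the optimal exponent for $N$-acyclic covers. For fixed $w$, our
results place it between $\Omega(N^{w-1})$ and $2^{O(N^{w-1})}$. For conformal
$N$-acyclic covers it is at least exponential in $w$, already when $N=5$
(Proposition~\ref{prop:lower}). Whether $N^{O(w)}$ can be attained remains open.

\paragraph{\emph{Finite controllability and small models.}}

\begin{thm}\label{thm:models}
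Fix a relational signature of width $w\ge2$. Let $\varphi\in\GF$, let $q$ be a union of
Boolean conjunctive queries of height $h$, and suppose that $\varphi\wedge\neg q$ is
satisfiable. Then, for some $s=h^{w-1}|\varphi|+h^{O(h)}$, it has
\begin{itemize}
\item[(i)] a model of size $2^{O(s)}$, and
\item[(ii)] for every $N\ge4$, a conformal $N$-acyclic model of size
$2^{s\cdot 2^{O(N^{w-1})}}$.
\end{itemize}
\end{thm}

Otto \cite{Otto12} used his covers to show that $\GF$ keeps the finite model property
when finitely many cyclic configurations are forbidden. By~(ii), for a fixed signature
and fixed configurations, models of size $2^{O(|\varphi|)}$ suffice.

\subsection*{Organisation}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:groups} constructs the
groups, and Section~\ref{sec:cover} derives the Main Theorem from them.
Sections~\ref{sec:weak} and~\ref{sec:lower} contain the upper bound for weak covers and
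the lower bounds. Section~\ref{sec:models} treats finite models.

\section{Hypergraphs and covers}\label{sec:prelim}

A \emph{hypergraph} $\fA$ consists of a set $A$ and a family of subsets, the
\emph{hyperedges}, whose union is $A$. Its \emph{width} is the largest size of a
hyperedge. A set is \emph{guarded} if it lies in a hyperedge. The \emph{Gaifman graph}
joins two distinct elements if they form a guarded set. A hypergraph is
\emph{conformal} if all cliques of its Gaifman graph are guarded, and \emph{$N$-conformal}
if those of size at most $N$ are. It is \emph{$N$-chordal} if its Gaifman graph has no
chordless cycle of length $4,\dots,N$. It is \emph{$N$-acyclic} if it is $N$-conformal
and $N$-chordal, and \emph{acyclic} if this holds for all $N$. The hypergraph of a
relational structure has as hyperedges the maximal sets that are singletons or consist
of the components of a tuple in some relation.

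A \emph{cover} $\pi\colon\fB\to\fA$ maps each hyperedge bijectively onto a hyperedge and
has the following extension property. If $X\subseteq B$ is guarded, possibly empty, and
$\pi(X)$ lies in the hyperedge $s$, then $X$ lies in a hyperedge that is mapped onto
$s$. For relational structures we also require $\pi$ to be an isomorphism on each
guarded set. Then $\pi$ induces a guarded bisimulation, so $\fB$ and $\fA$ satisfy the
same guarded sentences.

\begin{defi}[cf.\ \cite{BGO}]
A cover $\pi\colon\fB\to\fA$ is \emph{weakly $N$-acyclic} if for every $X\subseteq B$
with $|X|\le N$ there are an acyclic hypergraph $\fT$ and maps $f\colon X\to T$ and
$g\colon T\to A$, both sending guarded sets to guarded sets, with $g\circ f=\pi|_X$.
For relational structures, $f$ and $g$ are to be homomorphisms.
\end{defi}

An $N$-acyclic cover of a hypergraph is weakly $N$-acyclic: take $T=X$.
We shall present our covers by their Gaifman graphs. In what follows, cliques may be
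empty.

\begin{defi}
A \emph{flag cover} of $\fA$ is a graph $\Gamma$ with a map $\pi$ from its vertices to
$A$ such that
\begin{itemize}
\item[(C1)] $\pi$ maps every clique injectively onto a guarded set;
\item[(C2)] if $X$ is a clique, $a\notin\pi(X)$, and $\pi(X)\cup\{a\}$ is guarded, then
some vertex in $\pi^{-1}(a)$ is adjacent to all of $X$.
\end{itemize}
\end{defi}

Given a flag cover, take as hyperedges the cliques that are mapped onto hyperedges of
$\fA$. By (C1) and repeated use of (C2), the result is a conformal cover with Gaifman
graph $\Gamma$. If $\fA$ is a relational structure, put a tuple into a relation when its
components form a clique and its image is in that relation of $\fA$. This gives a cover
whose guarded sets are the cliques of $\Gamma$. So it is enough to construct flag covers
of hypergraphs.

\section{Small coset acyclic groups}\label{sec:groups}

Fix $w,N\ge2$, a prime $p$, a finite set $C$ of \emph{colours}, and a finite set $K$ of
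at least two \emph{generators}. Each $k\in K$ comes with a set $\fix(k)\subseteq C$ of
fewer than $w$ colours. Let $F$ be the free group on $K$. For $\sigma\subseteq C$ put
\[
  K_\sigma=\{k\in K:\sigma\subseteq\fix(k)\},\qquad F_\sigma=\langle K_\sigma\rangle,
  \qquad \delta_\sigma=(6N)^{w-1-|\sigma|}.
\]
We write $K_c$ and $F_c$ when $\sigma=\{c\}$, and $\delta$ for $\delta_\emptyset$. In a
quotient $G$ of $F$, the image of $F_c$ is called $G_c$. For $J\subseteq K$, the
\emph{retraction} $\rho_J\colon F\to F$ fixes the generators in $J$ and sends the others
to~$1$.

\begin{thm}\label{thm:group}
There is a quotient $G$ of $F$ of order at most $p^{2|K|^\delta}$ such that
\begin{itemize}
\item[(a)] the exponent sum modulo $p$ of each generator is well defined on $G$;
\item[(b)] every $\rho_J$ induces an endomorphism of $G$;
\item[(c)] if $1\le m\le N$, $c_0,\dots,c_{m+1}\in C$, and
$g_j\in G_{c_j}\setminus G_{c_{j-1}}G_{c_{j+1}}$ for $1\le j\le m$, then
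$g_1\cdots g_m\ne1$.
\end{itemize}
If all parameters other than $p$ are fixed, $G$ can be computed in time polynomial
in~$p$.
\end{thm}

Condition (c) excludes short coset cycles, in the sense of \cite{Otto12}, among the
subgroups $G_c$.

\subsection{Degrees and grids}

Let $I$ be the augmentation ideal of the group algebra $\FF_p[F]$. A function
$f\colon F\to\FF_p$ has \emph{degree at most $d$} if its linear extension vanishes on
$I^{d+1}$. Degree at most $-1$ means $f=0$. The degree of a matrix-valued function is
the largest degree of an entry. The same definitions apply to each free group
$F_\sigma$. Put $\partial_kf(h)=f(hk)-f(h)$. We use three standard facts.
\begin{itemize}
\item[(D1)] For $d\ge0$, $\deg f\le d$ if and only if $\deg\partial_kf\le d-1$ for all
generators $k$. This holds because $I^{d+1}=\sum_kI^d(k-1)$.
\item[(D2)] Right translation of the argument, and composition with a group
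homomorphism, do not increase the degree.
\item[(D3)] $\deg(ff')\le\deg f+\deg f'$ for nonzero $f,f'$. This follows by induction
from the identity $\partial_k(ff')(h)=\partial_kf(h)f'(hk)+f(h)\partial_kf'(h)$.
\end{itemize}

The \emph{ratio} $T/T'$ of two representations $T,T'\colon F\to\GL(V)$ over $\FF_p$ is
the function $h\mapsto T(h)T'(h)^{-1}$. If $T(k)=T'(k)$, then
$(T/T')(hk)=(T/T')(h)$ for all $h$. Let $d_\sigma(T,T')$ be the larger of the degrees of
$T/T'$ and $T'/T$ on $F_\sigma$. By (D3), $d_\sigma$ satisfies the triangle inequality.
It does not change if $T$ and $T'$ are conjugated by the same matrix or tensored with the
same representation. On direct sums it is the maximum over the summands.

\begin{defi}
A \emph{grid} on a finite-dimensional $\FF_p$-space $V$ is a family $(\Gamma_k)_{k\in K}$
of finite connected graphs in which each vertex carries an element of $\GL(V)$. Each
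$\Gamma_k$ has a \emph{base vertex} carrying the identity.

A \emph{member} $T$ of the grid chooses one vertex in each $\Gamma_k$. We regard it as the
representation of $F$ that sends $k$ to the matrix at the chosen vertex. Two members are
\emph{$k$-neighbours} if their choices are equal or adjacent in $\Gamma_k$ and equal
elsewhere. The grid is \emph{admissible} if
\[
  d_\sigma(T,T')\le\delta_\sigma
  \quad\text{for all neighbours $T,T'$ and all $\sigma\subseteq C$ with $|\sigma|<w$.}
\]
\end{defi}

If $T$ is a member, then so is $T\circ\rho_J$: move to the base vertices outside $J$. A
grid is \emph{supported on $J$} if $\Gamma_k$ is just the base vertex for $k\notin J$.
Any grid can be \emph{restricted} to one supported on $J$ by deleting vertices, and this
preserves admissibility.

For a finite set $\cL$ of admissible grids, let $G(\cL)$ be the quotient of $F$ by the
intersection of the kernels of all their members.

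\begin{lem}\label{lem:size}
$G(\cL)$ is a $p$-group of order at most $p^{2|K|^\delta}$ and satisfies (b).
\end{lem}

\begin{proof}
Suppose that $h-1\in I^{\delta+1}$. The ratio of two neighbours has degree at most
$\delta$, so it has the same value at $h$ as at $1$. Thus neighbours agree at $h$. By
connectivity, every member agrees at $h$ with the trivial representation. So $G(\cL)$ is
a quotient of a subgroup of the $p$-group $1+I/I^{\delta+1}$. The space $I^i/I^{i+1}$ is
spanned by the $|K|^i$ products $(k_1-1)\cdots(k_i-1)$, which gives the bound.
Property (b) holds because the members are closed under composition with $\rho_J$.
\end{proof}

\subsection{Squares}

A \emph{square of type $(a,b)$}, for $a,b\in K$, consists of four members
$T^{\eps\eps'}$ of a grid, $\eps,\eps'\in\{0,1\}$, such that
\begin{itemize}
\item $T^{0\eps'}$ and $T^{1\eps'}$ are $a$-neighbours for both $\eps'$;
\item $T^{\eps0}$ and $T^{\eps1}$ are $b$-neighbours for both $\eps$;
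\item in each $\Gamma_k$ the four members use at most two vertices.
\end{itemize}
We allow $a=b$. The square \emph{detects} $g\in F$ if
$(T^{00}/T^{01})(g)\ne(T^{10}/T^{11})(g)$.

\begin{lem}\label{lem:square}
Let $G=G(\cL)$, and let $g\in F_c$ have its image outside $G_{c'}G_{c''}$. Then the
restriction to $K_c$ of some grid in $\cL$ has a square that detects $g$ and has type
$(a,b)$ with $a\in K_c\setminus K_{c'}$ and $b\in K_c\setminus K_{c''}$.
\end{lem}

\begin{proof}
Suppose not. Put $\beta=K_c\cap K_{c'}$ and $\gamma=K_c\cap K_{c''}$, and let $T$ be a
member of a restricted grid.

Let $a\in K_c\setminus(\beta\cup\gamma)$. Any two $a$-neighbours $S,S'$ agree at $g$.
Otherwise $T^{00}=S$ and $T^{01}=T^{10}=T^{11}=S'$ would form a square of type $(a,a)$
detecting $g$. Hence $T(g)=T(\rho_{\beta\cup\gamma}g)$.

Now walk from $T\circ\rho_{\beta\cup\gamma}$ to $T\circ\rho_\gamma$ through
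$b$-neighbours with $b\in\beta\setminus\gamma$. The matrix
$T(\rho_{\beta\cup\gamma}g)\,T(\rho_\gamma g)^{-1}$ is the product of the ratios at $g$ of
the successive steps. By assumption, none of these ratios changes if the whole walk is
shifted along an edge of some $\Gamma_a$ with $a\in\gamma\setminus\beta$. Shifting all
these coordinates to their base vertices gives
\[
  T(g)\,T(\rho_\gamma g)^{-1}=T(\rho_\beta g)\,T(\rho_{\beta\cap\gamma}g)^{-1}.
\]
All arguments lie in $F_c$, so this also holds for all members of the unrestricted grids.
Therefore $g=\rho_\beta(g)\,\rho_{\beta\cap\gamma}(g)^{-1}\rho_\gamma(g)$ in $G$. This
element lies in $G_{c'}G_{c''}$, a contradiction.
\end{proof}

\subsection{Chaining squares}

Throughout this subsection, let $1\le m\le N$ and $c_0,\dots,c_{m+1}\in C$. For
$1\le j\le m$, suppose we are given an element $g_j\in F_{c_j}$, an admissible grid
$(\Gamma_{j,k})_k$ on $V_j$ supported on $K_{c_j}$, and a square $T_j$ in it that detects
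$g_j$ and has type $(a_j,b_j)$, where
\begin{equation}\label{eq:ab}
  a_j\in K_{c_j}\setminus K_{c_{j-1}},\qquad b_j\in K_{c_j}\setminus K_{c_{j+1}}.
\end{equation}
In particular $b_j\ne a_{j+1}$. We build an admissible grid with a member that is
nontrivial at $g_1\cdots g_m$.

We call $j\in\{1,\dots,m\}$ a \emph{slot} and $i\in\{0,\dots,m\}$ a \emph{link}. Link $i$
lies between slots $i$ and $i+1$, and conditions on the nonexistent $b_0$ and $a_{m+1}$
count as false. For each link $i$ and generator $k$ define complementary idempotents
\[
  E_i^0(k)=\begin{pmatrix}1&1\\0&0\end{pmatrix}\ \text{if }k=a_{i+1},\qquad
  E_i^0(k)=\begin{pmatrix}1&0\\0&0\end{pmatrix}\ \text{otherwise},\qquad
  E_i^1(k)=1-E_i^0(k).
\]
Let $S_1,\dots,S_m$ be any squares of types $(a_j,b_j)$ in the given grids. For
$\xi=(\xi_0,\dots,\xi_m)\in\{0,1\}^{m+1}$ let
$D_\xi=\bigotimes_{j=1}^mS_j^{\xi_{j-1}\xi_j}$, and define
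\begin{equation}\label{eq:R}
  R(k)=\sum_{\xi}E_0^{\xi_0}(k)\otimes\dots\otimes E_m^{\xi_m}(k)\otimes D_\xi(k).
\end{equation}
This matrix is conjugate to $\bigoplus_\xi D_\xi(k)$, so it is invertible. Thus
\eqref{eq:R} defines a representation $R$ of $F$ on
$(\FF_p^2)^{\otimes(m+1)}\otimes V_1\otimes\dots\otimes V_m$.

These representations form a grid as follows. Obtain $\Gamma_{j,k}^*$ from
$\Gamma_{j,k}$ by adding a vertex $*$ adjacent to the vertex used by $T_j^{00}$. Let
$\Gamma_k$ be the Cartesian product of the graphs $\Gamma^*_{1,k},\dots,\Gamma^*_{m,k}$.
A choice of a vertex in every $\Gamma_k$ determines squares $S_1,\dots,S_m$:
\begin{itemize}
\item if $*$ is chosen in $\Gamma^*_{j,k}$, then $S_j^{\eps\eps'}$ uses the same vertex of
$\Gamma_{j,k}$ as $T_j^{\eps\eps'}$;
\item if an old vertex is chosen, then all four $S_j^{\eps\eps'}$ use that vertex.
\end{itemize}
The matrix $R(k)$ depends only on the vertex chosen in $\Gamma_k$, and we let that vertex
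carry it. The tuple of base vertices carries the identity. We call the result the
\emph{chain grid}. Two neighbours in it have the same squares in all slots but one. In
that slot $j$, their squares $S_j,S'_j$ are such that $S_j^{\eps\eps'}$ and
$S_j'^{\,\eps\eps'}$ are neighbours for all $\eps,\eps'$.

\begin{lem}\label{lem:admissible}
The chain grid is admissible.
\end{lem}

\begin{proof}
Fix $\sigma$ with $|\sigma|<w$ and restrict all representations to $F_\sigma$. Call link
$i$ \emph{active} if both $b_i$ and $a_{i+1}$ lie in $K_\sigma$.

The matrix $D_\xi(k)$ depends on $\xi_i$ only if $k\in\{b_i,a_{i+1}\}$. For other $k$, the
value of \eqref{eq:R} is the same whichever pair of complementary idempotents is used at
link $i$. So at an inactive link one pair serves for all $k\in K_\sigma$, and it splits
the factor $\FF_p^2$ of that link into two lines. After a change of basis depending only
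on $\sigma$, every member is therefore a direct sum, indexed by the values $\xi_i$ at the
inactive links. Each summand is a tensor product with one factor for each maximal
interval of slots joined by active links.

For two neighbours, corresponding summands differ in at most one tensor factor. It
suffices to bound $d_\sigma$ for that factor. If its interval is a single slot, the two
versions of the factor are neighbours in the grid of that slot, so the bound
$\delta_\sigma$ holds.

Suppose then that the interval contains $l\ge1$ active links, where $l\le N-1$. If link
$i$ is active, then \eqref{eq:ab} shows that neither $c_i$ nor $c_{i+1}$ is in $\sigma$.
It also shows that $\sigma\cup\{c_i\}\subseteq\fix(b_i)$, so $|\sigma|\le w-2$. Hence
$c_j\notin\sigma$ for every slot $j$ of the interval. On $F_\sigma$, the members of the
grid of such a slot factor through the retraction onto $F_{\sigma\cup\{c_j\}}$. By (D2),
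any two neighbours in that grid satisfy
\[
  d_\sigma\le\delta':=\delta_\sigma/(6N),\qquad\text{and }\delta'\ge1 .
\]

For the rest of the proof, let $R$ and $R'$ denote the two versions of the tensor factor.
Then $R$ has the form \eqref{eq:R}, with $\xi\in\{0,1\}^l$ ranging over the active links of
the interval. Order $\{0,1\}^l$ coordinatewise and write $|\eta-\xi|$ for the Hamming
distance. Changing one coordinate of $\xi$ replaces two tensor factors of $D_\xi$ by
neighbours, so
\begin{equation}\label{eq:D}
  d_\sigma(D_\xi,D_\eta)\le2\delta'|\eta-\xi|.
\end{equation}
By the form of the idempotents, the block $R(k)_{\xi\eta}$ vanishes unless $\xi\le\eta$.
It equals $D_\xi(k)$ if $\xi=\eta$. In general it is a linear combination of the
$D_\zeta(k)$ with $\xi\le\zeta\le\eta$.

Let $D=\bigoplus_\xi D_\xi$ and $U=R/D$. Then $U$ is block upper triangular with identity
blocks on the diagonal, and
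\[
  U(hk)=U(h)M_k(h),\qquad\text{where } M_k(h)=D(h)R(k)D(hk)^{-1}.
\]
The diagonal blocks of $M_k$ are identities. The block $(M_k)_{\xi\eta}$ is a linear
combination of the functions
\[
  D_\xi(h)D_\zeta(k)D_\eta(hk)^{-1}=(D_\xi/D_\zeta)(h)\cdot(D_\zeta/D_\eta)(hk),
  \qquad \xi\le\zeta\le\eta .
\]
By \eqref{eq:D}, (D2) and (D3), it has degree at most $2\delta'|\eta-\xi|$. For
$\xi<\eta$ we have
\[
  \partial_kU_{\xi\eta}=\sum_{\xi\le\zeta<\eta}U_{\xi\zeta}\,(M_k)_{\zeta\eta}.
\]
So (D1) and induction on $|\eta-\xi|$ give
$\deg U_{\xi\eta}\le(2\delta'+1)|\eta-\xi|$. The blocks of
$U^{-1}=\sum_{i=0}^l(1-U)^i$ obey the same bound. Hence $d_\sigma(R,D)\le3l\delta'$.

The same estimate holds for $R'$ and its diagonal $D'$. Moreover
$d_\sigma(D,D')\le\delta'$, since $D'_\xi$ arises from $D_\xi$ by replacing one tensor
factor by a neighbour. Altogether,
$d_\sigma(R,R')\le(6l+1)\delta'\le\delta_\sigma$.
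\end{proof}

\begin{lem}\label{lem:nontrivial}
Let $R$ be the member of the chain grid with $S_j=T_j$ for all $j$. Then
$R(g_1\cdots g_m)\ne1$.
\end{lem}

\begin{proof}
Let $R_0^0=R_0^1$ be the trivial one-dimensional representation. For $0\le j<m$ put
\[
  R_{j+1}^{\eps'}(k)=\sum_{\eps\in\{0,1\}}E_j^{\eps}(k)\otimes R_j^{\eps}(k)\otimes
  T_{j+1}^{\eps\eps'}(k).
\]
Up to the order of tensor factors, $R=R_m^0\oplus R_m^1$. For $j\ge1$, the representations
$R_j^0$ and $R_j^1$ agree on all generators except $b_j$. Let
\[
  z_j=R_j^0/R_j^1,\qquad h_j=g_1\cdots g_j,\qquad \Omega_j=F_{c_1}\cdots F_{c_j},
\]
with $h_0=1$, $\Omega_0=\{1\}$ and $\Omega_{-1}=\emptyset$. We show by induction on $j$
that some linear combination $Z_j$ of the entries of $z_j$ vanishes on $\Omega_{j-1}$ but
not at $h_j$. For $j=m$ this gives $z_m(h_m)\ne z_m(1)=1$, which proves the lemma. For
$j=0$ take $Z_0=z_0=1$.

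For the inductive step write $T=T_{j+1}$, $a=a_{j+1}$, $g=g_{j+1}$, and
\[
  \lambda^{\eps'}=T^{0\eps'}/T^{1\eps'},\qquad \mu^{\eps}=T^{\eps0}/T^{\eps1}.
\]
Then $\lambda^0\mu^1=T^{00}/T^{11}=\mu^0\lambda^1$. Define $Y^{\eps'}$ by
\[
  R_{j+1}^{\eps'}(h)=\begin{pmatrix}1&Y^{\eps'}(h)\\0&1\end{pmatrix}
  \begin{pmatrix}(R_j^0\otimes T^{0\eps'})(h)&0\\0&(R_j^1\otimes T^{1\eps'})(h)\end{pmatrix}.
\]
The upper right block of $R_{j+1}^{\eps'}(k)$ is zero for $k\ne a$. For $k=a$ it is the
difference of the two diagonal blocks. Multiplying out gives $\partial_kY^{\eps'}=0$ for
$k\ne a$, and $\partial_aY^{\eps'}=\partial_a(z_j\otimes\lambda^{\eps'})$. Now $z_j$ is
unchanged by the letter $a\ne b_j$, while $\lambda^{\eps'}$ is changed only by $a$. Let
$y^{\eps'}$ be obtained from $Y^{\eps'}$ by applying to the first tensor factor the
functional that defines $Z_j$. Then $y^{\eps'}(1)=0$, and
\begin{equation}\label{eq:step}
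  y^{\eps'}(h')-y^{\eps'}(h)=Z_j(h)\bigl(\lambda^{\eps'}(h')-\lambda^{\eps'}(h)\bigr)
  \qquad\text{whenever }h'=hk^{\pm1},\ k\in K .
\end{equation}

The upper right block of $z_{j+1}$ is $Y^0(1\otimes\mu^1)-(1\otimes\mu^0)Y^1$. So every
entry of
\[
  Z=y^0\mu^1-\mu^0y^1
\]
is a linear combination of entries of $z_{j+1}$. It remains to see that $Z$ vanishes on
$\Omega_j$ but not at $h_{j+1}$.

If $j\ge1$, an element of $\Omega_j$ is reached from $1$ by a walk inside
$\Omega_{j-1}$, followed by letters from $K_{c_j}$ and their inverses. In the first part
$Z_j=0$. In the second part $\lambda^{\eps'}$ is constant, because $a\notin K_{c_j}$. By
\eqref{eq:step}, $y^{\eps'}$ vanishes on $\Omega_j$. This is also true for $j=0$. Hence
$Z$ vanishes on $\Omega_j$.

Put $h=h_j\in\Omega_j$. The function $Z_j$ is constant on $hF_{c_{j+1}}$, because
$b_j\notin K_{c_{j+1}}$. So \eqref{eq:step} yields
$y^{\eps'}(hg)=Z_j(h)\bigl(\lambda^{\eps'}(hg)-\lambda^{\eps'}(h)\bigr)$. Using
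$\lambda^0\mu^1=\mu^0\lambda^1$ at $hg$, we obtain
\begin{align*}
  Z(hg)&=Z_j(h)\bigl(\mu^0(hg)\lambda^1(h)-\lambda^0(h)\mu^1(hg)\bigr)\\
       &=Z_j(h)\;T^{00}(h)\,\bigl(\mu^0(g)-\mu^1(g)\bigr)\,T^{11}(h)^{-1}.
\end{align*}
This is nonzero, since $Z_j(h)\ne0$ and $T$ detects $g$. Take for $Z_{j+1}$ an entry of
$Z$ that is nonzero at $hg$.
\end{proof}

\subsection{Construction of the group}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Start with the grid in which each $\Gamma_k$ is a single edge, whose ends carry the
identity and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Ratios of
neighbours have degree at most $1$, so this grid is admissible. Any $\cL$ containing it
yields a group $G(\cL)$ with property (a).

Suppose that $G(\cL)$ violates (c). Lift the offending elements $g_j$ to $F_{c_j}$, and
choose squares detecting them by Lemma~\ref{lem:square}. By
Lemma~\ref{lem:admissible} we may add their chain grid to $\cL$. By
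Lemma~\ref{lem:nontrivial} this makes $G(\cL)$ strictly larger. By
Lemma~\ref{lem:size}, the process stops after at most $2|K|^\delta$ rounds, with a group
as required.

The number of rounds, the sizes of the grids and the dimensions of their spaces are all
bounded independently of $p$. Each round is an exhaustive search through tuples of
bounded length in a group of order $p^{O(1)}$. This gives the time bound.
\end{proof}

\begin{rem}
Take $p=2$, $C=K=\{1,\dots,w\}$ and $\fix(k)=C\setminus\{k\}$. Each generator has order
two in $G$, because $\delta_{\fix(k)}=1$. By Lemma~\ref{lem:cosets} below, the cosets of
the $G_c$ form a closed flag pseudomanifold of dimension $w-1$ without induced cycles of
lengths $4,\dots,N$. It has at most $4^{w^{(6N)^{w-1}}}$ facets. So the complexes of
\cite{JS03,JS06} have analogues of triply exponential size, one exponential above the
lower bound of \cite{CKV1}.
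\end{rem}

\section{The acyclic cover}\label{sec:cover}

Let $\fA$ have $n$ elements and width at most $w$, and let $C$ be a set of $w^3$ colours.
We first cover $\fA$ by a graph in which adjacency is an equality test. Equality tests can
then be imposed on a coset graph by passing to an induced subgraph, which creates no new
chordless cycles.

\subsection{Records}

A \emph{tag} of colour $c$ is a triple $(c,a,P)$ with $a\in A$,
$P\subseteq C\setminus\{c\}$ and $|P|<w$. A \emph{record} $u$ of colour $c$ consists of a
tag $\tau(u)=(c,a,P)$ and, for each $d\in P$, a tag $\tau_d(u)=(d,a_d,P_d)$. We require
that $a$ and the $a_d$ are distinct and form a guarded set. Put $\pi(u)=a$ and
\[
  Q(u)=\{c\}\cup P\cup\bigcup_{d\in P}P_d,\qquad\text{so that } |Q(u)|\le w^2 .
\]
For each colour $d\ne c$, the record has the \emph{mark}
\[
  \ell_d(u)=\begin{cases}
    \tau_d(u)&\text{if }d\in P,\\
    \tau(u)&\text{if }d\notin Q(u),\\
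    c&\text{otherwise.}
  \end{cases}
\]
There are at most $2nw^{3w}$ possible marks. A record is determined by its colour and its
marks, since some colour lies outside $Q(u)$. The \emph{record graph} joins records $u$ and
$v$ of distinct colours $c$ and $d$ if $\ell_d(u)=\ell_c(v)$.

\begin{lem}\label{lem:records}
The record graph is a flag cover of $\fA$. It has at most $w^{O(w^2)}$ vertices for each
guarded set of $\fA$.
\end{lem}

\begin{proof}
The count is immediate from the definition. Let $u,v$ be adjacent, of colours $c,d$. Their
common mark is a tag of colour $c$ or $d$. If its colour is $c$, then $d\notin Q(u)$ and
$\tau_c(v)=\tau(u)$, and we write $u\to v$. This orients every edge.

There is no directed triangle $u\to v\to x\to u$. Indeed, $u\to v\to x$ puts the colour
of $u$ into $Q(x)$, which $x\to u$ forbids. So every nonempty clique has a vertex $x$ to
which all the others point. Their tags are among the $\tau_d(x)$, which gives (C1).

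For (C2), let $X$ and $a$ be given. Then $|X|<w$, so some colour $c$ lies in none of the
sets $Q(u)$ with $u\in X$. Let $P$ be the set of colours of $X$. The record with tag
$(c,a,P)$ and with the further tags $\tau(u)$, $u\in X$, is adjacent to all of $X$.
\end{proof}

For comparison, the conformal covers of \cite{HO} are doubly exponential, and those of
\cite[Corollary~1.5]{BGO} have size $|\fA|^{w^{O(w)}}$.

\subsection{The coset graph}

For $G$ as in Theorem~\ref{thm:group}, the \emph{coset graph} has the vertices
$(c,gG_c)$. Two vertices are adjacent if their colours differ and their cosets intersect.

\begin{lem}\label{lem:cosets}
The cosets in any clique of the coset graph have a common element. The coset graph has no
chordless cycle of length $4,\dots,N$.
\end{lem}

\begin{proof}
For the first claim we use induction on the size of the clique. After a translation, all
cosets but one are subgroups $G_d$, and the remaining coset $hG_c$ meets each of them. Let
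$\rho=\rho_{K_c}$. The element $h\rho(h)^{-1}$ lies in $hG_c$ and does not depend on the
representative $h$. Choosing $h\in G_d$ shows that it lies in $G_d$, since
$\rho(G_d)\subseteq G_d$.

Now let $v_1,\dots,v_m$ be a chordless cycle with colours $c_1,\dots,c_m$, where
$4\le m\le N$ and indices are taken modulo $m$. Choose $h_j$ in the cosets of both $v_j$ and
$v_{j+1}$, and put $g_j=h_{j-1}^{-1}h_j\in G_{c_j}$. Suppose that $g_j=xy$ with
$x\in G_{c_{j-1}}$ and $y\in G_{c_{j+1}}$. Then $h_{j-1}x=h_jy^{-1}$ lies in the cosets of
$v_{j-1}$ and $v_{j+1}$. These vertices are then equal or adjacent, which is impossible.
So (c) applies and contradicts $g_1\cdots g_m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a prime $p$ with $2nw^{3w}\le p\le4nw^{3w}$, and identify the marks with distinct
elements of $\FF_p$. Let $K$ consist of the pairs $(\sigma,e)$, where $\sigma\subseteq C$
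has fewer than $w$ elements and $e$ is a two-element subset of $C\setminus\sigma$. Put
$\fix(\sigma,e)=\sigma$. Then $|K|\le w^{3w+3}$. Let $G$ be given by
Theorem~\ref{thm:group}.

For each pair $e$ of colours, let $\ell_e\colon G\to\FF_p$ be the total exponent sum of the
generators with second component $e$. It is well defined by (a). If $c\in e$, then
$\ell_e$ vanishes on $G_c$, so it is constant on each coset $gG_c$. Call the vertex
$(c,gG_c)$ \emph{valid} if there is a record $u$ of colour $c$ with
\[
  \ell_d(u)=\ell_{\{c,d\}}(g)\qquad\text{for all }d\ne c .
\]
This record is unique, and we let $\pi$ send the vertex to $\pi(u)$. Let $\Gamma$ be the
subgraph of the coset graph induced by the valid vertices. By Lemma~\ref{lem:cosets} it
has no chordless cycle of length $4,\dots,N$.

We check that $\Gamma$ is a flag cover. Adjacent vertices of $\Gamma$ have adjacent
records, as one sees by evaluating $\ell_e$ at a common element of their cosets. So (C1)
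follows from Lemma~\ref{lem:records}.

For (C2), let $X$ and $a$ be given, and let $\sigma$ be the set of colours of $X$. Then
$|\sigma|<w$. Let $g$ be a common element of the cosets in $X$. By
Lemma~\ref{lem:records}, there is a record $v$ with $\pi(v)=a$, of some colour
$c\notin\sigma$, that is adjacent to the records of $X$. For $d\in\sigma$, adjacency means
that $\ell_{\{c,d\}}(g)=\ell_d(v)$. For each $d\notin\sigma\cup\{c\}$, multiply $g$ on the
right by a power of the generator $(\sigma,\{c,d\})$, chosen so that the same equation
holds for $d$. This changes no other $\ell_e$, and it keeps $g$ in all the cosets of $X$.
For the resulting element $g'$, the vertex $(c,g'G_c)$ is valid with record $v$ and is
adjacent to all of $X$.

Finally, $\Gamma$ has at most
\[
  w^3|G|\le w^3\,(4nw^{3w})^{2w^{(3w+3)(6N)^{w-1}}}
\]
vertices, which is of the stated form. For fixed $w$ and $N$ we have $p=O(n)$, so all steps
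take polynomial time.
\end{proof}

\section{Weakly acyclic covers}\label{sec:weak}

As in Rosati's finite chase \cite{Ros} and in \cite{BGO}, we identify elements of the
unravelling that have the same recent history. We save in two places. A history of depth
$N$ suffices, rather than one of depth $N^2$. And a history has far fewer distinct nodes
than the term that describes it.

Build the \emph{unravelling} $A^*$ of $\fA$ one vertex at a time. For every clique $X$ that
appears and every $a$ as in (C2), add at some later step a vertex $v$ with $\pi(v)=a$ whose
set $P(v)$ of older neighbours, its \emph{parents}, is $X$. Every nonempty clique lies in
$\{v\}\cup P(v)$, where $v$ is its youngest vertex. So $A^*$ is a chordal flag cover of
$\fA$, and the associated hypergraph is acyclic.

Let $\Anc_r(v)$ be the set of vertices reached from $v$ by at most $r$ steps to a parent.
The next bound is due to Grohe et al.\ \cite{GKRSS}, in the language of weak colouring
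numbers. We include the short proof.

\begin{lem}\label{lem:anc}
If the parents of every vertex form a clique of size at most $k$, then
$|\Anc_r(v)|\le\binom{r+k}{k}$.
\end{lem}

\begin{proof}
We use induction on $r+k$, and may assume that $r\ge1$ and that $v$ has a parent. Let $u$ be
its oldest parent. Let $Y$ consist of $v$ and those of its ancestors that are younger than
$u$. As parents form cliques, $u$ is a parent of every vertex in $Y$. So each vertex of $Y$
has at most $k-1$ parents in $Y$, and $|\Anc_r(v)\cap Y|\le\binom{r+k-1}{k-1}$.

A path from $v$ that leaves $Y$ does so at $u$, or else, after at least two steps, at a
parent of $u$. Hence $\Anc_r(v)\setminus Y\subseteq\Anc_{r-1}(u)$, and this set has at most
$\binom{r-1+k}{k}$ elements. Now add the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:anc}, $|\Anc_{N+1}(v)|\le M$. Give each vertex $v$ in turn the least
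number $\chi(v)\in\{1,\dots,M\}$ that is not used on $\Anc_N(v)\setminus\{v\}$. Define terms
\[
  t_0(v)=(\pi(v),\chi(v)),\qquad
  t_{d+1}(v)=\bigl(\pi(v),\chi(v),\{t_d(u):u\in P(v)\}\bigr).
\]
Let $\fB_d$ be the hypergraph whose elements are the terms $t_d(v)$ and whose guarded sets
are the images of the cliques of $A^*$. It inherits $\pi$. Its guarded sets are mapped
injectively to guarded sets, and they can be extended as in (C2), because this is so in
$A^*$. The \emph{truncation} $t_d(v)\mapsto t_{d-1}(v)$ is well defined and preserves
guardedness.

\smallskip\noindent
\emph{Claim.} If $X\subseteq B_d$ and $|X|\le d\le N$, then there is a map
$f\colon X\to A^*$ that commutes with $\pi$ and sends guarded sets to cliques.
\smallskip

We use induction on $d$; the case $X=\emptyset$ is trivial. Write $y\prec x$ if $y=t_d(u)$
and $x=t_d(v)$ for some $u\in P(v)$. In that case the truncation of $y$ is an immediate
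subterm of $x$. A $\prec$-cycle of length $l\le d$ through $x$ would make the $\chi$-value
at the root of $x$ recur at depth $l$, contrary to the choice of $\chi$. So $X$ has a
$\prec$-maximal element $x=t_d(v)$.

Apply the induction hypothesis to the truncations of the elements of $X\setminus\{x\}$. This
defines $f$ on $X\setminus\{x\}$. Let $Y$ be the set of neighbours of $x$ in $X$. Every
$y\in Y$ satisfies $y\prec x$, so its truncation is $t_{d-1}(u)$ for a parent $u$ of $v$.
These truncations form a guarded set. Thus $f(Y)$ is a clique whose image under $\pi$ lies in
$\pi(P(v))$. By (C2) we can choose $f(x)\in\pi^{-1}(\pi(x))$ adjacent to all of $f(Y)$. This
proves the claim.

Now let $\Gamma$ be the record graph of $\fB_N$. By Lemma~\ref{lem:records} and the extension
property of $\fB_N$, it is a flag cover of $\fA$. By the claim, any $N$ of its vertices can be
mapped into $A^*$, preserving $\pi$ and cliques. Such a map also preserves the relations
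defined in Section~\ref{sec:prelim}. So the cover is weakly $N$-acyclic.

Every guarded set of $\fB_N$ is a subset of $t_N(\{v\}\cup P(v))$ for some $v$, and this set
is determined by $t_{N+1}(v)$. That term is in turn determined by a list of the at most $M$
vertices of $\Anc_{N+1}(v)$, giving for each its values of $\pi$ and $\chi$ and its parents
in the list. So $\fB_N$ has at most $2^w(nM^w)^M$ guarded sets, and
Lemma~\ref{lem:records} gives the size bound. The term $t_N(v)$ depends only on $\pi(v)$ and
the terms $t_N(u)$ of the parents of $v$. Hence the guarded sets of $\fB_N$ can be generated
by saturation, in polynomial time for fixed $w$ and $N$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $\fA$ consist of $w$ disjoint parts of size $m$, the hyperedges being the sets with one
element from each part. In a cover, we call $\pi(x)$ the \emph{label} of $x$, and the part
containing $\pi(x)$ its \emph{sort}.

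\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\fB$ be a weakly $N$-acyclic cover. A \emph{lift} of $X\subseteq B$ is a map preserving
labels and adjacency from $X$ to a labelled chordal graph in which adjacent vertices have
different sorts. Every $X$ with $|X|\le N$ has a lift. Indeed, take the graph induced on
$f(X)$ in the definition of weak acyclicity, and contract the edges whose ends have the same
label; contraction preserves chordality. In the target of a lift, any two sorts induce a graph
that is both bipartite and chordal, and hence is a forest.

Call $x$ and $y$ \emph{$s$-separated} if they lie in a set of at most $s$ elements none of
whose lifts identifies them. For $s\le N$ this implies $x\ne y$.

\smallskip\noindent
\emph{Claim.} Let $k\ge1$ and $t\ge0$. Let $\sigma\subseteq B$ be a guarded set of $w-k$
elements, $i$ a sort missing from $\sigma$, and $L$ a set of at most $w-k$ labels. Then there
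is a family of $(m-w)^{\binom{t+k-1}{k-1}}$ pairwise $(2t+k+1)$-separated elements $x$ of sort
$i$, with $\pi(x)\notin L$ and $\sigma\cup\{x\}$ guarded.
\smallskip

The theorem is the case $k=w$, $\sigma=L=\emptyset$. For $k=1$, take extensions of $\sigma$
with distinct labels.

For $k\ge2$, choose a second missing sort $i'$. We grow a tree of height $t+1$ whose nodes
extend $\sigma$ and whose levels alternate between the sorts $i$ and $i'$, with leaves of sort
$i$. The root is any extension of $\sigma$ of the appropriate sort. For a node $x$ of height
$j+1$, where $0\le j\le t$, the children are given by the claim for $k-1$, $t-j$ and
$\sigma\cup\{x\}$. Here we exclude the labels in $L$ and the label of the parent of $x$. The
number of leaves is $m-w$ raised to the power
\[
  \sum_{j=0}^t\binom{t-j+k-2}{k-2}=\binom{t+k-1}{k-1}.
\]

Consider two leaves whose branches part at a node $x$ of height $j+1$, through children $y$
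and $y'$. Take a set of at most $2(t-j)+k$ elements that separates $y$ and $y'$. Add $x$ and
the $2j$ nodes below $y$ and $y'$ on the two branches, for a total of at most $2t+k+1$
elements. Under any lift of this set, the path between the two leaves becomes a walk in a
forest. It does not backtrack at $x$, because $y$ and $y'$ are separated. It does not backtrack
elsewhere, by the choice of labels. So its ends are distinct.
\end{proof}

For conformal $N$-acyclic covers, a similar tree gives a bound that is exponential in $w$ for
each fixed $N\ge5$. It is in the spirit of the lower bounds in \cite{CKV1,CKV2}.

\begin{prop}\label{prop:lower}
Let $N\ge4$ and $r=\lfloor(N-1)/2\rfloor$. Every conformal $N$-acyclic cover of $\fA$ has at
least $(m-1)^{r^{w-1}}$ elements.
\end{prop}

\begin{proof}
Consider a walk of length at most $N-1$ in which vertices two steps apart are distinct and
nonadjacent. Such a walk is an induced path, since a shortest violation would close a chordless
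cycle of length between $4$ and $N$.

We show by induction on $k\ge1$ that if $\sigma$ is a clique of size $w-k$ and $u$ is a common
neighbour of $\sigma$, then $\sigma$ has $(m-1)^{r^{k-1}}$ further common neighbours that form
an independent set together with $u$. For $k=1$, take extensions of $\sigma$ by the other labels
of the missing sort.

For $k\ge2$, let $v$ be a common neighbour of $\sigma\cup\{u\}$, and regard $u$ as its parent.
Grow a tree of depth $r$ from $v$. The children of a node $x$ are given by the induction
hypothesis for $\sigma\cup\{x\}$ and the parent of $x$. The walks in this tree between two
leaves, or from $u$ to a leaf, have length between $2$ and $N-1$, and they are induced paths by
the first paragraph. So the leaves are as required. The case $k=w$ is the proposition.
\end{proof}

\section{Finite controllability and small models}\label{sec:models}

We use the following results of B\'ar\'any, Gottlob and Otto.

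\begin{fact}[{\cite[Theorem~1.2, Lemma~2.4, Fact~2.5]{BGO}}]\label{fact:BGO}
Fix a relational signature.
\begin{itemize}
\item[(i)] Every satisfiable $\psi\in\GF$ has a model of size $2^{O(|\psi|)}$.
\item[(ii)] For every union $q$ of Boolean conjunctive queries of height $h$ there is a guarded
sentence $\chi_q$ of length $h^{O(h)}$ with the following properties. For all $\varphi\in\GF$,
$\varphi\models q$ if and only if $\varphi\models\chi_q$. If $\fB$ is a weakly $h$-acyclic cover
of $\fA$ and $\fB\models q$, then $\fA\models\chi_q$.
\end{itemize}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
By Fact~\ref{fact:BGO}, the sentence $\varphi\wedge\neg\chi_q$ has a model $\fA$ with $n$
elements, where $\log n=O(|\varphi|)+h^{O(h)}$. Let $\fB$ be its cover from
Theorem~\ref{thm:weak}, with $N=h$. Then $\fB\models\varphi$ by bisimulation invariance, and
$\fB\models\neg q$ by Fact~\ref{fact:BGO}(ii). As $M=O(h^{w-1})$, we have
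\[
  \log|B|=O\bigl(M\log n+M\log M\bigr)=O(h^{w-1}|\varphi|)+h^{O(h)} .
\]
This proves (i).

For (ii), apply Theorem~\ref{thm:main} to $\fB$. The resulting cover satisfies $\varphi$. It
falsifies $q$, because it maps homomorphically to $\fB$. For fixed $w$ it has at most
$|B|^{2^{O(N^{w-1})}}$ elements.
\end{proof}

\end{document}
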